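\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IF}{\mathbb F}
\newcommand{\IG}{\mathbb G}
\newcommand{\IL}{\mathbb L}
\newcommand{\IT}{\mathbb T}
\newcommand{\CO}{\mathcal O}
\newcommand{\CM}{\mathcal M}
\newcommand{\CE}{\mathcal E}
\newcommand{\CD}{\mathcal D}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\bv}{\mathbf v}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\RH}{\mathbf R\mathcal Hom}
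\newcommand{\End}{\mathcal End}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\DT}{\operatorname{DT}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fib}{\mathrm{fib}}

\title[Reduction of sheaf counting on fourfolds]{Reduction of sheaf counting on Calabi--Yau fourfolds:\\ arbitrary divisors and thickened sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diaconescu, Sheshmani and Yau reduced the obstruction theory of sheaves on a Calabi--Yau variety $X$ to that of a divisor $Y$, assuming that $X$ is the total space of $K_Y$ and that all the sheaves are scheme theoretically supported on $Y$. We replace the first hypothesis by the splitting of the normal sequence of $Y$, and prove that this condition is sharp. For virtual cycles of fourfolds we remove the second hypothesis when $Y$ is a projective uniruled threefold with a holomorphic two-form, or the total space of an arbitrary line bundle on a surface with a holomorphic two-form. As an application we prove their conjectural formula for elliptic K3 surfaces, with a corrected power of the equivariant parameter.
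\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Virtual cycles for sheaves on Calabi--Yau fourfolds were constructed in \cite{CL,BJ,OT}. One of the main tools for computing them is comparison with a threefold. This was first done by Cao and Leung \cite{CL} for the canonical bundle of a Fano threefold. Diaconescu, Sheshmani and Yau \cite[Theorem 1.1]{DSY} proved in every dimension that the obstruction theory of a moduli space of sheaves on a Calabi--Yau variety $X$ splits, and reduces to that of a divisor $Y$, under two hypotheses:
\begin{itemize}
\item[(H1)] $X$ is the total space of $K_Y$;
\item[(H2)] every sheaf in the moduli space is scheme theoretically supported on $Y$.
\end{itemize}
Under the same hypotheses Oh and Thomas \cite[Section 8]{OT} identified the fourfold and threefold virtual cycles.

The derived geometry behind these results is now understood. Under (H1) the moduli stack of $X$ is a shifted cotangent stack \cite{IQ,BCS,KM}, and for a divisor in a projective $X$ direct image is a Lagrangian morphism \cite{KPS}. Park \cite{P1} also compared fourfold and threefold cycles of Hilbert schemes, after inserting a class which cuts out the subschemes of $Y$. These results do not express the full fourfold cycle in threefold terms when (H2) fails. In that case the two moduli spaces differ, and the threefold obstruction theory need not be perfect.

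The main goal of this paper is to prove reduction theorems without (H2). A second goal is to determine how far (H1) can be weakened.

\subsection{General results}
Let $X$ be a smooth quasi-projective variety of dimension $d$ over $\C$ with trivial canonical bundle. Let $i:Y\to X$ be a smooth divisor, with normal sequence
\begin{equation}\label{eq:normal}
0\to T_Y\to T_X|_Y\to K_Y\to 0 .
\end{equation}
A moduli scheme $\CM$ of compactly supported stable sheaves on $X$ will be called \emph{supported on $Y$} if its universal sheaf is of the form $\IF=i_*\IG$. As in \cite{DSY}, universal sheaves need only exist locally. The Atiyah classes of $\IF$ and $\IG$ define obstruction theories $a_X:\IE_X\to\IL_\CM$ and $a_Y:\IE_Y\to\IL_\CM$, where $\IL_\CM$ is the full cotangent complex.

\begin{thm}\label{thmA}\
\begin{itemize}
\item[(i)] For every $\CM$ supported on $Y$ there is an exact triangle
$\IE_Y^\vee[d-2]\to\IE_X\xrightarrow{p}\IE_Y$, and $a_X=a_Y\circ p$.
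\item[(ii)] If \eqref{eq:normal} splits, then for every such $\CM$
\[
\IE_X\cong\IE_Y\oplus\IE_Y^\vee[d-2],\qquad a_X=(a_Y,0).
\]
\item[(iii)] Let $d\geq3$, and let $Y$ be connected and projective with $H^0(K_Y)=0$. If \eqref{eq:normal} does not split, there is an $\CM$ supported on $Y$ for which $\IE_X$ is not isomorphic to $\IE_Y\oplus\IE_Y^\vee[d-2]$. Such pairs $(X,Y)$, with $X$ projective, exist for every $d\geq 3$.
\end{itemize}
\end{thm}

Part (ii) contains \cite[Theorem 1.1]{DSY}.\footnote{The shift is printed there as $[1-d]$. The decomposition proven in Section 3 of \cite{DSY} has the shift $[d-2]$.} Parts (i) and (ii) follow quickly from known facts about $Li^*i_*$, for which see \cite{KuM,HT,AC,Gr}. The new point is the converse (iii).

Now let $Y$ be a smooth projective uniruled threefold, and let $X$ be the total space of $K_Y$. Uniruledness makes the moduli spaces of three dimensional sheaves on $X$ compact, but it does not imply (H2). For example, $\CO_{2Y}$ is stable whenever the polarization $h$ satisfies $h^2\cdot K_Y>0$.

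Suppose $Y$ has a holomorphic two-form $\sigma\neq0$. Then the general fiber $C$ of its maximal rationally connected fibration is a smooth rational curve. A torsion free sheaf $G$ on $Y$ will be called \emph{fiberwise stable} if
\begin{itemize}
\item $G|_C\cong\CO_C(a)^{\oplus r}$ for some $a$ and general $C$, and
\item every proper nonzero saturated subsheaf of slope $a$ on $C$ has smaller reduced Hilbert polynomial than $G$.
\end{itemize}
Fix invariants $\gamma$, consisting of a rank $r>0$, Chern classes and a determinant. Let $\fN$ be the stack of all torsion free sheaves on $Y$ with these invariants, and $\CM^{\fib}_Y(\gamma)\subset\fN$ the fiberwise stable locus. The moduli space $\CM_X(\gamma)$ of Gieseker stable sheaves on $X$ maps to $\fN$ by direct image. It carries a reduced, that is, fixed determinant, Oh--Thomas cycle (Section \ref{redsect}).

\begin{thm}\label{thmB}
Let $(Y,\sigma)$ be as above and let $h$ be any polarization. Suppose $X$ has no strictly semistable sheaves with invariants $\gamma$. Then the threefold obstruction theory of $\CM^{\fib}_Y(\gamma)$ is perfect, $\sigma$ defines a cosection of it with projective degeneracy locus, and
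\[
[\CM_X(\gamma)]^{\vir}=[\CM^{\fib}_Y(\gamma)]^{\vir}_{\sigma}\qquad\text{in } H_*(\fN,\Q),
\]
where the right hand side is the cosection localized cycle of \cite{KL}.
\end{thm}

Thus all descendent invariants of the fourfold are threefold invariants. In particular they vanish unless $r$ divides $c_1\cdot C$.

\subsection{Results for local surfaces}
Let $(S,h)$ be a smooth polarized projective surface, $L$ a line bundle on $S$, and $L'=K_S\otimes L^{-1}$. Let $Y$ and $X$ be the total spaces of $L$ and $L\oplus L'$. The torus $\mathbf T=\C^\times$ acts on $X$ with weights $(1,-1)$. The question which motivates \cite{DSY} is whether the equivariant invariants of $X$ are related to those constructed for $Y$ in \cite{GSY,TT}. It is answered there for $L=K_S(D)$ with $D>0$, where (H2) holds. For $0<h\cdot L<h\cdot K_S$, stable sheaves can be thickened along $L$ and along $L'$, so neither coordinate threefold supports them all.

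Write $\CM_X(\gamma)$ for the moduli space of stable sheaves on $X$ whose direct image $E$ on $S$ has invariants $\gamma$. At a fixed point, $E$ has a weight decomposition $E_0\oplus\dots\oplus E_{\ell-1}$. The ranks $r_i>0$ and the Chern classes of the $E_i$ form its \emph{type} $\bv$. Let $\CM_X(\bv)$ be the fixed locus of type $\bv$. It maps to the stack $\fQ_\bv$ of equivariant sheaves of type $\bv$ on $Y$. Let $\CM_Y^\theta(\bv)\subset\fQ_\bv$ be the locus of sheaves which are stable with respect to the modified Hilbert polynomial
\begin{equation}\label{eq:Ptheta}
P_\theta(E;m)=\chi(E(m))-\theta m\sum_i i\,r_i .
\end{equation}

\begin{thm}\label{thmC}
Suppose $H^0(K_S)\neq0$ and $\gcd(r,h\cdot c_1(E),\chi(E))=1$. Let $L$ be any line bundle, and let $\theta>h\cdot L'$ be a multiple of $r$. Then $\CM^\theta_Y(\bv)$ is projective, its threefold obstruction theory is perfect, and
\[
[\CM_X(\bv)]^{\vir}=[\CM_Y^\theta(\bv)]^{\vir}\qquad\text{in } H_*(\fQ_\bv,\Q).
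\]
Both sides vanish unless $r_0=\dots=r_{\ell-1}$. In particular the reduced equivariant invariants of $X$ are
\[
\DT(X,\gamma)=\sum_{\bv:\ r_0=\dots=r_{\ell-1}}\int_{[\CM^\theta_Y(\bv)]^{\vir}}\frac1{e(N_Y^{\vir})},
\]
where $N_Y^{\vir}$ is the threefold virtual normal bundle.
\end{thm}

In the range treated in \cite{DSY} one may take $\theta=0$. The coprimality condition serves only to exclude strictly semistable objects, which are not considered in this paper. The hypothesis $H^0(K_S)\ne0$ cannot be dropped, by Remark \ref{sharp}.

The method also evaluates invariants. In rank two let $\DT(X,\gamma)_{II}$ be the contribution of the types with $\ell=2$, and let $\bs$ be the equivariant parameter.

\begin{cor}\label{corD}
Let $S$ be a K3 surface, $\lambda=c_1(L)$, and $\beta$ a divisor class with $h\cdot\beta$ odd. If $\beta+\lambda$ is divisible by $2$, then
\[
\sum_n\DT(X,(2,\beta,n))_{II}\,q^{n}=\frac{(-1)^{\lambda^2/2}\,q^{(\beta^2-\lambda^2)/4}}{(2\bs)^{2+2\lambda^2}}\prod_{j\geq1}(1-q^{2j})^{-24-4\lambda^2},
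\]
where $n=c_2(E)$. Otherwise the series is zero.
\end{cor}

For an elliptic K3 surface with fiber class $f$, take $\beta=f$ and $\lambda=mf$ with $m$ odd. Then $q^{-2}$ times the series is $\frac{\bs^{-2}}4\Delta^{-1}(q^2)$. This proves \cite[Conjecture 1.4]{DSY}, with $\bs^{-2}$ in place of the $\bs^{-1}$ printed there. The exponent is forced, since the reduced virtual dimension is $2$.

Theorems \ref{thmB} and \ref{thmC} rest on one construction. The two-form deforms the shifted cotangent stack to a twisted one, and the stable locus remains proper in this family. The sheaves surviving the deformation lie where the threefold obstruction theory is perfect. The relation between twisted cotangent stacks and cosections is due to Kiem and Park \cite{KP} for a quasi-smooth base. Here the base is not quasi-smooth. The two deformations used are modeled on the $\lambda$-connections of Deligne and Simpson \cite{Si2} and on the deformed preprojective algebras of \cite{CBH}. For Vafa--Witten theory the vanishing for unequal ranks is due to Thomas \cite{Th}. The absence of wall-crossing when $p_g>0$ is familiar from sheaves on surfaces \cite{Mo}. A general wall-crossing formalism for fourfolds is developed in \cite{BKLT}, but it is not needed here.

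\medskip
\noindent\textbf{Plan of the paper.} Section \ref{divsect} proves Theorem \ref{thmA} and is independent of the rest. Section \ref{DTsect} sets up the reduced theory and the deformation. Theorems \ref{thmB} and \ref{thmC} are proven in Sections \ref{unisect} and \ref{surfsect}, and Corollary \ref{corD} in Section \ref{Kthreesect}. The main results quoted from the literature are stated in Appendix \ref{background}.

\section{Obstruction theory for sheaves on a divisor}\label{divsect}

For families over a base, $\RH_X$ and $\RH_Y$ will denote local derived Hom on $X$ and $Y$ followed by direct image to the base. Thus
\[
\IE_X=\RH_X(\IF,\IF)^\vee[-1],\qquad \IE_Y=\RH_Y(\IG,\IG)^\vee[-1].
\]

\subsection{Proof of Theorem \ref{thmA}, parts (i) and (ii)}
For a flat family $A$ of compactly supported sheaves on $Y$, the Koszul resolution of $\CO_Y$ gives an exact triangle
\begin{equation}\label{eq:koszul}
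A\otimes K_Y^{-1}[1]\to Li^*i_*A\to A .
\end{equation}
By adjunction one obtains a triangle, natural in $A$ and $A'$,
\begin{equation}\label{eq:tri}
\RH_Y(A,A')\xrightarrow{\,i_*\,}\RH_X(i_*A,i_*A')\to\RH_Y(A,A'\otimes K_Y)[-1].
\end{equation}
Take $A=A'=\IG$, dualize, and apply Serre duality to the last term. This gives the triangle in (i), with $p$ dual to $i_*$.

The maps $a_X,a_Y$ are the codifferentials of the classifying maps from $\CM$ to the derived moduli stacks of $X$ and $Y$ \cite[Appendix A]{STV}. The first classifying map is the second followed by direct image, whose differential is $i_*$. Hence $a_X=a_Y\circ p$.

A splitting of \eqref{eq:normal} is the same as a retraction $2Y\to Y$, that is, an isomorphism of algebras $\CO_{2Y}\cong\CO_Y\oplus K_Y^{-1}$. Pulling back $\IG$ along it gives an extension on $X\times\CM$,
\[
0\to i_*(\IG\otimes K_Y^{-1})\to\widetilde\IG\to i_*\IG\to0 .
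\]
Its class is adjoint to a map $Li^*i_*\IG\to\IG\otimes K_Y^{-1}[1]$. On $\mathcal H^{-1}$ this map is the connecting homomorphism of the Tor sequence, which lifts a section to $\widetilde\IG$ and multiplies it by the equation of $Y$. That is an isomorphism. Therefore \eqref{eq:koszul} splits, hence so does \eqref{eq:tri}, and (ii) follows from (i). \qed

\subsection{Proof of Theorem \ref{thmA}, part (iii)}
Let $n=d-1$. If $n\geq3$, set $V=\CO_Y$. If $n=2$, let $V$ be a slope stable rank two bundle on $Y$ with
\begin{equation}\label{eq:V}
H^0(\End_0V\otimes K_Y)=H^0(\End_0V\otimes K_Y^{-2})=0.
\end{equation}
It exists by Theorem \ref{generic}, applied to a line bundle containing both $K_Y$ and $K_Y^{-2}$.

Let $\pi:B\to Y$ be the bundle of rank one quotients of $V$. Let $Q$ be the sheaf $\CO_B(1)$ placed on the graph of $\pi$ in $Y\times B$. Define a flat family $\IG$ over $B$ by
\[
0\to\IG\to V\to Q\to0,
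\]
and let $e:Q\to\IG[1]$ be the extension class. Each $\IG_b$ is slope stable, and
\[
\Hom(\IG_b,\IG_b\otimes K_Y)\subset H^0(\End\, V\otimes K_Y)=0.
\]

In the moduli scheme of stable sheaves $F$ on $X$ with the invariants of $i_*\IG_b$, let $\CM$ be the open subscheme where $\Hom(F,F(Y))=0$. By base change $\Hom(\IF,\IF(Y))=0$, so the equation of $Y$ annihilates $\IF$. Thus $\CM$ is supported on $Y$, and $\IG$ defines a map $B\to\CM$.

Suppose $\IE_X\cong\IE_Y\oplus\IE_Y^\vee[d-2]$. Pull back the triangle of (i) to $B$ and apply $\Hom^*_B(\IE_Y,-)$. The three graded vector spaces are finite dimensional, and the dimension of the middle one is the sum of the other two. Hence all connecting maps vanish, and the triangle splits over $B$. It remains to deduce that \eqref{eq:normal} splits.

For $W=X,Y$ write $\CE^j_W(A,A')=\mathcal H^j(\mathbf R\pi_*\RH_W(A,A'))$, suppressing $i_*$. These are coherent sheaves on $Y$. Koszul resolutions and \eqref{eq:tri} give the following.
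\begin{itemize}
\item[(a)] $\CE^j_W(Q,Q)=\Lambda^jT_W|_Y$, and $i_*$ is the natural inclusion.
\item[(b)] $\CE^0_Y(V,Q)=\End\,V$ and $\CE^j_Y(V,Q)=0$ for $j>0$. Hence $\CE^1_X(V,Q)=\End\,V\otimes K_Y$ and $\CE^2_X(V,Q)=0$. By naturality of \eqref{eq:tri}, the image of $\CE^1_X(Q,Q)\to\CE^1_X(V,Q)$ is $\mathrm{id}_V\otimes K_Y$.
\item[(c)] $\RH_Y(Q,V)=\pi^*(V\otimes K_Y^{-1})\otimes\CO_B(-1)[-n]$. So for $n=2$ all $\CE^j_Y(Q,V)$ vanish. For $n\geq3$ only $\CE^n_Y(Q,V)$ is nonzero, and it maps isomorphically to $\CE^n_Y(Q,Q)$.
\end{itemize}
By (a) and (b), the map $x\mapsto xe$ gives an isomorphism $\CE^1_Y(\IG,Q)\cong\Lambda^2T_Y$ and an exact sequence
\begin{equation}\label{eq:EX}
0\to\End_0V\otimes K_Y\to\CE^1_X(\IG,Q)\to\Lambda^2T_X|_Y\to0 .
\end{equation}
By (c), composition with $e$ is an isomorphism $\CE^2_Y(Q,Q)\to\CE^3_Y(Q,\IG)$. Thus $x\mapsto exe$ is an isomorphism on $\CE^1_Y(\IG,Q)$. It follows that the first arrow in
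\[
\CE^1_Y(\IG,Q)\xrightarrow{x\mapsto ex}\CE^2_Y(\IG,\IG)\xrightarrow{\,i_*\,}\CE^2_X(\IG,\IG)
\]
has a left inverse. So does the second arrow, because the triangle splits. The composite factors through $i_*:\CE^1_Y(\IG,Q)\to\CE^1_X(\IG,Q)$, which therefore has a left inverse
\[
\rho:\CE^1_X(\IG,Q)\to\Lambda^2T_Y.
\]
The map $\rho$ vanishes on the first term of \eqref{eq:EX}: for $n\geq3$ that term is zero, and for $n=2$ one uses \eqref{eq:V}. Hence $\rho$ splits the sequence
\[
0\to\Lambda^2T_Y\to\Lambda^2T_X|_Y\to T_Y\otimes K_Y\to0 .
\]
The class of this sequence is the image of the class of \eqref{eq:normal} under the wedge product $T_Y\to\mathcal Hom(T_Y,\Lambda^2T_Y)$. Contraction composed with this map is $\pm(n-1)$, so the map is split injective. Therefore \eqref{eq:normal} splits.

It remains to give examples. Let $f_j$ be a general form of degree $j$ in $x_1,\dots,x_{d+1}$. Let $X$ be the proper transform of
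\[
x_0^2f_d+x_0f_{d+1}+f_{d+2}=0
\]
in the blow-up of $\PP^{d+1}$ at $[1:0:\dots:0]$. It is a smooth anticanonical divisor. It meets the exceptional divisor in the Fano variety $Y=\{f_d=0\}\subset\PP^d$, and
\[
T_X|_Y=\ker\big(T_{\PP^d}|_Y\oplus\CO_Y(-1)\xrightarrow{(df_d,\ f_{d+1})}\CO_Y(d)\big).
\]
Since $H^1(\CO_Y(1))=0$, the Euler sequence shows that \eqref{eq:normal} splits only if $f_{d+1}$ lies in the Jacobian ideal of $f_d$. The Jacobian ring is nonzero in all degrees up to $(d+1)(d-2)\geq d+1$. So \eqref{eq:normal} does not split for general $f_{d+1}$. \qed

\section{Donaldson--Thomas theory of local fourfolds}\label{DTsect}

From now on $Y$ is a threefold and $X$ is the total space of $K_Y$. Set $W=Y$ in the situation of Theorem \ref{thmB}, and $W=S$ in that of Theorem \ref{thmC}. All sheaves have compact support and torsion free direct image on $W$. The prescribed determinant of this direct image is denoted by $\CD$.

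\subsection{Reduced virtual cycles}\label{redsect}
A sheaf on $X$ is a sheaf $G$ on $Y$ together with a map $\psi:G\to G\otimes K_Y$. For the derived moduli stacks this becomes an equivalence of $(-2)$-shifted symplectic stacks $\fM_X\simeq T^*[-2]\fM_Y$ \cite{IQ,BCS,KM}.

Let $\fN$ be the derived fiber over $\CD$ of the determinant map from $\fM_Y$ to the derived Picard stack $\mathbf{Pic}(W)$. As $r>0$, the tensor product map $\fN\times\mathbf{Pic}^0(W)\to\fM_Y$ is \'etale. So $\fM_X$ is \'etale locally the product of $T^*[-2]\fN$ and $T^*[-2]\mathbf{Pic}^0(W)$. The second factor contributes the trivial obstruction space $H^2(\CO_W)\oplus H^2(\CO_W)^\vee$, which annihilates the virtual cycle. The reduced theory is obtained by discarding this factor.

The scalar automorphisms $\mu_r$ will always be rigidified. This changes neither cotangent complexes, nor forms, nor rational homology. The stable locus of $T^*[-2]\fN$ then has truncation $\CM_X(\gamma)$. By definition $[\CM_X(\gamma)]^{\vir}$ is its Oh--Thomas cycle, for the orientation recalled in Appendix \ref{background}. The threefold obstruction theory is $\IL_\fN$.

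\subsection{Deformation by a two-form}
Let $\fN$ now be any derived Artin stack locally of finite presentation, and $\alpha$ a closed one-form of degree $-1$ on it. Let
\[
\fZ\to\fN\times\A^1
\]
be the derived zero locus of the section $t\alpha$ of $\IL_\fN[-1]$. A point of $\fZ$ consists of a point $x$ of $\fN$, a scalar $t$ and a null-homotopy of $t\,x^*\alpha$. The fiber $\fZ_0$ is $T^*[-2]\fN$.

\begin{lem}\label{deform}
Let $\CZ\subset\fZ$ be an open substack whose truncation is a quasi-projective scheme, proper over $\A^1$. Then $[\CZ_0]^{\vir}=[\CZ_1]^{\vir}$ in $H_*(\fN,\Q)$.
\end{lem}

\begin{proof}
One may replace $\fN$ by an open substack of finite type containing the image of $\CZ$. The form $\alpha$ is exact, as are all negatively shifted closed forms \cite{P2}. Indeed, its de Rham class has degree zero, so it is a locally constant function, and it vanishes on restriction to any point.

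Write $\alpha=df$. Then $\fZ$ is the critical locus of $tf$ relative to $\A^1$. By Theorem \ref{park} the cycles $[\CZ_t]^{\vir}$ are Gysin pull-backs of one class $\xi$ on $\CZ$. For $\tau\in H^*(\fN,\Q)$ of the appropriate degree, the push-forward of $\tau\cap\xi$ to $H_2^{BM}(\A^1,\Q)=\Q$ equals $\int_{[\CZ_t]^{\vir}}\tau$ for every $t$.
\end{proof}

The forms $\alpha$ come from a standard construction, as in \cite[Appendix A]{BKP} and \cite[Section 6]{P2}.

\begin{lem}\label{forms}
Let $n=\dim W\in\{2,3\}$, let $\sigma\in H^0(\Omega^2_W)$, and let $\CE$ be a perfect complex on $W\times\fN$. There is a closed one-form $\alpha(\CE)$ of degree $-1$ on $\fN$ with underlying one-form
\[
\IT_\fN\to\RH_W(\CE,\CE)[1]\to\CO_\fN[-1].
\]
The first arrow is the Kodaira--Spencer map. The second is Serre dual to $\sigma\wedge\At_W(\CE)^{n-2}\in\Ext^{n-2}(\CE,\CE\otimes K_W)$, where $\At_W$ is the Atiyah class along $W$.
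\end{lem}

\begin{proof}
The form $\sigma$ is closed. So $\sigma\wedge\mathrm{ch}_{n-1}(\CE)$ is a class of total degree $2n$ in the step $F^{n+1}$ of the Hodge filtered de Rham complex of $W\times\fN$. Integration over $W$ gives a class of total degree $0$ in $F^1$, that is, a closed one-form of degree $-1$.

The form underlying $\mathrm{ch}_{n-1}$ is a nonzero multiple of $\mathrm{tr}\,(\At_W+\At_\fN)^{n-1}$. Only the term $\mathrm{tr}(\At_W^{n-2}\At_\fN)$ survives the integration, and $\At_\fN$ is the Kodaira--Spencer map. Rescaling gives $\alpha(\CE)$.
\end{proof}

\section{Reduction for uniruled threefolds}\label{unisect}

Let $(Y,\sigma,h,\gamma)$ be as in Theorem \ref{thmB}. The maximal rationally connected fibration is a smooth proper morphism $Y^\circ\to S^\circ$ on a dense open subset of $Y$, and holomorphic forms are pulled back from $S^\circ$ \cite[Chapter IV]{Ko}. Since $Y$ is uniruled and $\sigma\ne0$, the base is a surface and the fibers $C$ are smooth rational curves. After shrinking $S^\circ$, the operator
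\[
\partial f=\sigma\wedge df,\qquad \partial:\CO_Y\to K_Y,
\]
is identified on $Y^\circ$ with the differential along the fibers. Let $\fZ$ be defined by $\alpha=\alpha(\IG)$, where $\IG$ is the universal sheaf over $\fN$.

\subsection{The deformed moduli space}
Choose frames $e_a$ of $\CD$ on an open cover $\{U_a\}$, with $e_b=g_{ab}e_a$. A \emph{$t$-connection} on a sheaf $G$ is a collection of $\C$-linear maps $\nabla_a:G|_{U_a}\to G\otimes K_Y|_{U_a}$ such that
\[
\nabla_a(fs)=f\nabla_as+t\,s\otimes\partial f,\qquad
\nabla_a-\nabla_b=\frac tr\,g_{ab}^{-1}\partial g_{ab}.
\]
Here $r$ and $\CD$ are those of $\gamma$, whatever the invariants of $G$ may be. A $0$-connection is a map $\psi:G\to G\otimes K_Y$. The pair $(G,\nabla)$ is called (semi)stable if the Gieseker inequality holds for $\nabla$-invariant subsheaves.

\begin{lem}\label{connlem}
The truncation of $\fZ$ is the stack of triples $(t,G,\nabla)$, with $G$ in $\fN$ and $\nabla$ a $t$-connection on $G$.
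\end{lem}

\begin{proof}
One has $\IL_\fN[-1]=\RH_Y(\IG,\IG\otimes K_Y)_0[1]$, where the subscript denotes the trace free part. By Lemma \ref{forms}, $t\alpha$ is the extension class
\[
t\,\sigma\wedge\Big(\At_Y(\IG)-\frac1r\At(\CD)\cdot\mathrm{id}\Big).
\]
Since $H^0(K_Y)=0$, all maps $G\to G\otimes K_Y$ are trace free, also in families. So over any scheme, null-homotopies of $t\alpha$ are splittings of this extension. By the description of the Atiyah class through first jets, these are the $t$-connections.
\end{proof}

\begin{lem}\label{properB}
The stable locus $\CZ\subset\fZ$ is open. Its truncation is a quasi-projective scheme, proper over $\A^1$, with $\CZ_0=\CM_X(\gamma)$.
\end{lem}

\begin{proof}
Sheaves with a $t$-connection are the modules over a sheaf of rings of differential operators $\Lambda$ on $Y\times\A^1$, with associated graded ring $\operatorname{Sym}K_Y^{-1}$. Openness and quasi-projectivity follow from Theorem \ref{simpson}(i).

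The group $\C^\times$ acts by $z\cdot(t,G,\nabla)=(zt,G,z\nabla)$. Apply Theorem \ref{simpson}(ii) to the Lie algebroid of operators of order at most one in $\Lambda$. It shows that the orbit of any semistable pair has a semistable limit as $z\to0$. The limit has $t=0$, and the same Chern classes and determinant.

A strictly semistable pair with invariants $\gamma$ cannot exist for any $t$. Otherwise the direct sum of the limits of its Jordan--H\"older factors would be a strictly semistable sheaf on $X$ with invariants $\gamma$. In particular every orbit in $\CZ$ has a limit in $\CZ_0$.

Since $H^0(K_Y^j)=0$ for $j>0$, the Cayley--Hamilton theorem gives $\psi^r=0$ on $\CZ_0$. So $\CZ_0$ is the image of a moduli space of semistable sheaves on the projective scheme $rY$, and is compact.

Choose a compact analytic neighborhood $\Omega$ of $\CZ_0$ in $\CZ$, and $\epsilon>0$ such that $|t|>\epsilon$ on its boundary. Let $x\in\CZ$ satisfy $|t(x)|\leq\epsilon$. The path $z\cdot x$, $0\leq z\leq1$, starts in $\CZ_0$ and avoids the boundary, so $x\in\Omega$. Hence $\{|t|\leq\epsilon\}$ is compact. By scaling, $t$ is proper.
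\end{proof}

\subsection{Fiberwise stable sheaves}

\begin{lem}\label{fiblem}
$\CM_Y^{\fib}(\gamma)$ is open in $\fN$. It is a separated quasi-smooth derived algebraic space.
\end{lem}

\begin{proof}
A torsion free sheaf is locally free along a general $C$, because its singular locus has dimension at most one. The first condition in the definition is therefore open, since $\CO_C(a)^{\oplus r}$ is rigid.

In a family of finite type, the torsion free quotients of $G$ with reduced Hilbert polynomial $p_h\leq p_h(G)$ are bounded \cite[Lemma 1.7.9]{HL}. Their degree on $C$ is locally constant. So the second condition fails on the image of finitely many components of relative Quot schemes, which is closed.

Fiberwise stability is stability for the pair (slope on $C$, $p_h$), ordered lexicographically. Hence a nonzero map between fiberwise stable sheaves with the same invariants is an isomorphism. This shows that they are simple, and verifies the valuative criterion of separatedness.

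Finally, a map $G\to G\otimes K_Y$ vanishes on the general $C$, since $K_Y\cdot C=-2$. It is therefore zero, and $\Ext^3(G,G)=0$.
\end{proof}

\begin{lem}\label{stabB}
A point $(G,\nabla)$ of $\fZ_1$ is stable if and only if $G$ is fiberwise stable.
\end{lem}

\begin{proof}
Let $a=(\CD\cdot C)/r$, and let $G'$ be any torsion free sheaf with a $1$-connection. The connection is $\CO_{S^\circ}$-linear, so it restricts to a general $C$. This gives
\[
\At(G'|_C)=\tfrac1r\At(\CD|_C)\cdot\mathrm{id}.
\]
Hence every line bundle summand of $G'|_C$ has degree $a$. So $G|_C\cong\CO_C(a)^{\oplus r}$, and all invariant subsheaves of $G$ have slope $a$ on $C$.

Conversely, let $G'\subset G$ be saturated of slope $a$ on $C$. Then $G'$ and $G/G'$ both restrict to sums of copies of $\CO_C(a)$. The $\CO_Y$-linear map $G'\to(G/G')\otimes K_Y$ induced by $\nabla$ thus vanishes on the general $C$, and so is zero. Hence $G'$ is invariant. The two stability conditions therefore test the same saturated subsheaves.
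\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Lemmas \ref{deform} and \ref{properB} give $[\CM_X(\gamma)]^{\vir}=[\CZ_1]^{\vir}$. By Lemma \ref{stabB}, the projective derived scheme $\CZ_1$ is the zero locus of $\alpha$ on $\CM^{\fib}_Y(\gamma)$. In other words, it is the degeneracy locus of the cosection
\[
\Ext^2(G,G)_0\to\C,\qquad x\mapsto\int_Y\sigma\wedge\mathrm{tr}(\At(G)\circ x).
\]
By Lemma \ref{fiblem}, Theorem \ref{kp} applies to any open neighborhood of finite type of this locus in $\CM^{\fib}_Y(\gamma)$. The localized cycle can be computed on such a neighborhood. Hence $[\CZ_1]^{\vir}=[\CM_Y^{\fib}(\gamma)]^{\vir}_\sigma$. \qed

\section{Reduction for local surfaces}\label{surfsect}

\subsection{Fixed loci}
A stable $\mathbf T$-fixed sheaf on $X$ is equivariant, uniquely up to a character, as in \cite[Section 7]{TT}. Let $\bt$ be the standard character, so that $\bs=c_1(\bt)$. The sheaf is given by $E=\bigoplus_{i=0}^{\ell-1}E_i\otimes\bt^{-i}$ and commuting maps
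\[
\phi_i:E_i\to E_{i+1}\otimes L,\qquad \psi_i:E_{i+1}\to E_i\otimes L'.
\]
There are no gaps in the weights, since a stable sheaf is indecomposable.

Such data $(E_i,\phi_i,\psi_i)$, with $E_i$ torsion free and no relation imposed, will be called a \emph{representation}. It is \emph{$\theta$-(semi)stable} if the Gieseker inequality for $P_\theta/r$ holds for all subrepresentations. If $r$ divides $\theta$, the vector
\[
\Big(r,\ h\cdot c_1(E)-\theta\sum ir_i,\ \chi(E)\Big)
\]
is primitive, so $\theta$-semistability implies $\theta$-stability. By uniqueness of the Harder--Narasimhan filtration, an equivariant sheaf on $X$ is stable if and only if it is $0$-stable.

Let $\fQ=\fQ_\bv$ be the derived stack of chains $(E_i,\phi_i)$ of type $\bv$ with total determinant $\CD$. Its tangent complex is
\begin{equation}\label{eq:TQ}
\IT_\fQ=\operatorname{Cone}\Big(\big(\textstyle\bigoplus_i\RH_S(E_i,E_i)\big)_0\xrightarrow{[\,\cdot\,,\phi]}\bigoplus_i\RH_S(E_i,E_{i+1}\otimes L)\Big),
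\end{equation}
where the subscript means that the total trace is removed. This is the fixed part of
\[
\IT_\fN|_\fQ=\operatorname{Cone}\big(\RH_S(E,E)_0\to\RH_S(E,E\otimes L)\otimes\bt\big).
\]
The moving part is $N_Y^{\vir}$.

Extension of covectors by zero maps $T^*[-2]\fQ$ to $T^*[-2]\fN$. This map preserves the Liouville forms, and identifies the tangent complex of the source with the fixed part of that of the target. Hence $\CM_X(\bv)$, with its fixed obstruction theory, is the $0$-stable locus of $T^*[-2]\fQ$. Its virtual normal bundle has class $N_Y^{\vir}+(N_Y^{\vir})^\vee$. Following the localization formula of \cite{OT}, the reduced invariants are defined by
\begin{equation}\label{eq:DT}
\DT(X,\gamma)=\sum_\bv\int_{[\CM_X(\bv)]^{\vir}}\frac1{e(N_Y^{\vir})},
\end{equation}
where each fixed locus has its cotangent orientation.

In the situation of \cite{DSY}, these are the invariants defined there. Indeed, the cycles are then threefold cycles by Theorem \ref{kp}. Moreover, $\IL_\fN$ has the same equivariant $K$-theory class as the reduced theory of \cite{GSY}, and this class determines the cycles \cite{Sie}.

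\subsection{The deformed fixed loci}
Fix $0\neq\sigma\in H^0(K_S)$. Choose $\zeta\in\Q^\ell$ general subject to $\sum\zeta_ir_i=0$. Then for integers $0\leq r'_i\leq r_i$,
\begin{equation}\label{eq:zeta}
\sum\zeta_ir_i'=0\quad\Longrightarrow\quad (r_i')\text{ is proportional to }(r_i).
\end{equation}
Let $\fZ\to\fQ\times\A^1$ be defined by $\alpha=\sum_i\zeta_i\,\alpha(E_i)$.

\begin{lem}\label{properC}
The truncation of $\fZ$ is the stack of representations of type $\bv$ and determinant $\CD$ satisfying
\begin{equation}\label{eq:rel}
\psi_i\phi_i-\phi_{i-1}\psi_{i-1}=t\,\zeta_i\,\sigma\cdot\mathrm{id}_{E_i},\qquad 0\leq i\leq \ell-1,
\end{equation}
where $\phi_{-1}=\phi_{\ell-1}=0$. For every multiple $\theta$ of $r$, the truncation of the $\theta$-stable locus $\CZ^\theta\subset\fZ$ is a quasi-projective scheme, proper over $\A^1$.
\end{lem}

\begin{proof}
By \eqref{eq:TQ} and Serre duality, $\IL_\fQ[-1]$ is the cone of
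\[
[\,\cdot\,,\phi]:\ \textstyle\bigoplus_i\RH_S(E_{i+1},E_i\otimes L')\to\big(\bigoplus_i\RH_S(E_i,E_i\otimes K_S)\big)_0 .
\]
By Lemma \ref{forms}, $\alpha$ is the image in this cone of the section $(\zeta_i\sigma\cdot\mathrm{id}_{E_i})$ of the target. A null-homotopy of $t\alpha$ is a lift of $t$ times this section to the source. Over a scheme neither complex has negative cohomology, so such a lift is a solution $\psi$ of \eqref{eq:rel}.

Let $H:\mathcal R\to\mathbb D$ be the Hitchin map on the moduli space of $\theta$-stable representations, as in Theorem \ref{schmitt}. Then $\CZ^\theta$ is closed in $\mathcal R\times\A^1$. So it is quasi-projective, and $(H,t):\CZ^\theta\to\mathbb D\times\A^1$ is proper.

The image of this map is invariant under the action induced by $(\phi,\psi,t)\mapsto(z\phi,z\psi,z^2t)$, which has positive weights. When $t=0$, the maps $\phi$ and $\psi$ are nilpotent and commute, so all traces along cycles vanish. Thus the image is a closed cone meeting $\{t=0\}$ at most in the origin. It is therefore finite over $\A^1$.
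\end{proof}

\begin{lem}\label{fiberone}
The open substack $\CZ_1^\theta\subset\fZ_1$ is independent of $\theta$. It is empty unless $r_0=\dots=r_{\ell-1}$.
\end{lem}

\begin{proof}
Let $E'$ be a nonzero subrepresentation of a point of $\fZ_1$, with ranks $r_i'$. Take the trace of \eqref{eq:rel} on $E'_i$ at the generic point of $S$, and sum over $i$. This gives $\sum\zeta_ir'_i=0$. By \eqref{eq:zeta}, $(r_i')$ is proportional to $(r_i)$. Hence the $\theta$-terms of $P_\theta(E')/r'$ and $P_\theta(E)/r$ agree, which proves the first claim.

For the second, work over the function field of $S$, and trivialize $L$ and $L'$ so that $\sigma=1$. Choose $0\ne x_0\in E_0$ and set $x_{i+1}=\phi_ix_i$. By \eqref{eq:rel} and induction,
\[
\psi_ix_{i+1}=(\zeta_0+\dots+\zeta_i)\,x_i.
\]
So the $x_i$ span a nonzero subrepresentation with all $r'_i\leq1$. This rank vector is proportional to $(r_i)$, and all $r_i$ are positive. Hence the $r_i$ are equal.
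\end{proof}

\begin{lem}\label{fiberzero}
If $\theta>h\cdot L'$, then $\CM^\theta_Y(\bv)$ is quasi-smooth and $\CZ_0^\theta=T^*[-2]\CM_Y^\theta(\bv)$.
\end{lem}

\begin{proof}
A point $E$ of $\CZ^\theta_0$ is semistable for the slope
\[
\mu_\theta(E)=\frac1r\Big(h\cdot c_1(E)-\theta\sum ir_i\Big).
\]
Define a representation $E^+$ by $E_i^+=E_{i-1}\otimes L'$. This operation adds $h\cdot L'-\theta<0$ to all slopes, so $E^+$ is semistable of smaller slope than $E$. Since $t=0$, the map $\psi$ is a morphism of representations $E\to E^+$. Hence $\psi=0$, and $(E,\phi)$ lies in $\CM^\theta_Y(\bv)$.

Conversely, every point of $\fZ_0$ over $\CM_Y^\theta(\bv)$ is $\theta$-stable. So $\CZ^\theta_0$ is the preimage of $\CM_Y^\theta(\bv)$ in $T^*[-2]\fQ$. The points of $\fZ_0$ over $(E,\phi)$ form the vector space $H^{-2}(\IL_\fQ|_{(E,\phi)})$. By the first paragraph this space is zero, which is quasi-smoothness.
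\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
By Lemma \ref{properC}, Lemma \ref{deform} applies to both $\CZ^0$ and $\CZ^\theta$. Both inherit their orientation from $\fZ$. Using Lemma \ref{fiberone}, one obtains in $H_*(\fQ,\Q)$
\[
[\CM_X(\bv)]^{\vir}=[\CZ^0_0]^{\vir}=[\CZ^0_1]^{\vir}=[\CZ^\theta_1]^{\vir}=[\CZ^\theta_0]^{\vir}.
\]
By Lemma \ref{fiberzero}, $\CM^\theta_Y(\bv)$ has the same truncation as $\CZ_0^\theta$, so it is projective. By Theorem \ref{kp} with $\alpha=0$, the last class is $[\CM_Y^\theta(\bv)]^{\vir}$. The vanishing follows from Lemma \ref{fiberone}. Since $N_Y^{\vir}$ is defined on $\fQ$, the formula for $\DT(X,\gamma)$ follows from \eqref{eq:DT}. \qed

\begin{rmk}
Suppose $\gcd(r,h\cdot c_1(E))=1$ and $\theta=h\cdot D$. Then $E_i\mapsto E_i(-iD)$ identifies $\CM_Y^\theta(\bv)$ with a fixed locus in an ordinary moduli space of stable sheaves on the total space of $L(D)$. Taking $D$ sufficiently ample, the invariants of $X$ for every $L$ become integrals over the threefold fixed loci studied in \cite{GSY,DSY}.
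\end{rmk}

\begin{rmk}\label{sharp}
Let $H^1(\CO_S)=0$, let $h\cdot L'$ be positive and odd, and let $\bv$ be the type of $(E_0,E_1)=(\CO_S,L')$. Then $\phi\in H^0(K_S)$ and $\psi\in\C$.

On $X$, stability forces $\psi\neq0$, and hence $\phi=0$. Since $\psi$ is an isomorphism, the fixed tangent complex is acyclic. So $[\CM_X(\bv)]^{\vir}$ is a point, up to sign. On the other hand, $\CM_Y^\theta(\bv)$ is the linear system $|K_S|$.

If $H^0(K_S)=0$ this linear system is empty, so Theorem \ref{thmC} fails. If $H^0(K_S)\neq0$, the theorem gives $\deg[\,|K_S|\,]^{\vir}=\pm1$. This agrees with the Seiberg--Witten invariant computed by Chang and Kiem \cite{CK}.
\end{rmk}

\section{Rank two calculations for local K3 surfaces}\label{Kthreesect}

\noindent\emph{Proof of Corollary \ref{corD}.}
By the proof of Theorem \ref{thmC}, the contribution of a type with ranks $(1,1)$ may be computed on $\CZ^0_1$. Take $\zeta=(1,-1)$. Then \eqref{eq:rel} reads $\psi\phi=\sigma$ and $\phi\psi=\sigma$. Since $\sigma$ vanishes nowhere, $\phi$ is an isomorphism. Thus
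\[
E_0=I\otimes A,\qquad E_1=I\otimes A\otimes L^{-1},\qquad 2c_1(A)=\beta+\lambda,
\]
where $A$ is a line bundle and $I$ is an ideal sheaf of some colength $k$. So there is no contribution unless $\beta+\lambda$ is divisible by $2$. In that case $n=2k+(\beta^2-\lambda^2)/4$.

Where $\phi$ is an isomorphism, \eqref{eq:TQ} reduces to $\RH_S(I,I)_0[1]$. This open substack of $\fQ$ is therefore the smooth Hilbert scheme $S^{[k]}$. By Theorem \ref{kp}, $[\CZ_1^0]^{\vir}=[S^{[k]}]$.

Let $R_j=\RH_S(I,I\otimes L^j)\otimes\bt^j$. In $K$-theory,
\[
N_Y^{\vir}=R_1+R_2-R_{-1}.
\]
By Serre duality $R_{-1}=R_1^\vee$, and the rank of $R_1$ is $2+\lambda^2/2-2k$. Hence $1/e(N_Y^{\vir})=(-1)^{\lambda^2/2}e(-R_2)$.

For a line bundle $M$ let $\mathsf T(M)=\mathbf R\Gamma(M)-\RH_S(I,I\otimes M)$, a class of rank $2k$. Since $\chi(L^2)=2+2\lambda^2$, the contribution is
\[
(-1)^{\lambda^2/2}\,(2\bs)^{-2-2\lambda^2}\int_{S^{[k]}}c_{2k}(\mathsf T(L^2)).
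\]
On a K3 surface the formula of Carlsson and Okounkov \cite{CO} reads
\[
\sum_kq^k\int_{S^{[k]}}c_{2k}(\mathsf T(M))=\prod_{j\geq1}(1-q^j)^{-24-c_1(M)^2}.
\]
Taking $M=L^2$ proves the corollary. \qed

\appendix
\section{Background results}\label{background}

\subsection{Virtual cycles}
Let $\fZ\to\fN\times\A^1$ be as in Section \ref{DTsect}. There is a self-dual exact triangle
\[
\IL_\fN|_\fZ\to\IL_{\fZ/\A^1}\to\IT_\fN[2]|_\fZ.
\]
It orients $\fZ$ over $\A^1$, compatibly with restriction to fibers. The sign is normalized as in \cite{KP}.

\begin{thm}[Park {\cite[Theorem C]{P2}}]\label{park}
Let $\CZ\to\A^1$ be an oriented exact $(-2)$-shifted symplectic fibration with quasi-projective truncation. There is a class in $A_*(\CZ)_\Q$ whose Gysin pull-back to each fiber is the Oh--Thomas cycle of that fiber.
\end{thm}

The relative critical locus of a function of degree $-1$ is an exact $(-2)$-shifted symplectic fibration \cite{P2}.

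\begin{thm}[Kiem--Park {\cite[Theorem A]{KP}}]\label{kp}
Let $M$ be a separated quasi-smooth derived Deligne--Mumford stack of finite type, and $\alpha$ a closed one-form of degree $-1$ on $M$. The Oh--Thomas cycle of the derived zero locus of $\alpha$ is the virtual cycle of $M$ localized by the cosection $\alpha$. For $\alpha=0$ it is the usual virtual cycle of $M$.
\end{thm}

\subsection{Moduli spaces}

\begin{thm}\label{simpson}
Let $Y$ be a smooth polarized projective variety.
\begin{itemize}
\item[(i)] \textup{(Simpson \cite[Section 4]{Si1}.)} Let $\Lambda$ be a sheaf of rings of differential operators on $Y\times\A^1$ over $\A^1$. Stability of $\Lambda$-modules is open, and stable modules with fixed Hilbert polynomial have a quasi-projective moduli scheme.
\item[(ii)] \textup{(Langer \cite[Section 5.1]{La}.)} Let $R$ be a discrete valuation ring, and fix a locally free Lie algebroid on $Y_R$ over $R$. A flat family of torsion free modules with Gieseker semistable generic fiber has a submodule with the same generic fiber and Gieseker semistable special fiber.
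\end{itemize}
\end{thm}

\begin{thm}[Schmitt \cite{Sch}]\label{schmitt}
Consider twisted representations of a quiver in torsion free sheaves $E_i$ on $S$, with fixed Hilbert polynomials. Those which are semistable for \eqref{eq:Ptheta} have a quasi-projective moduli space $\mathcal R$. The generalized Hitchin map $H:\mathcal R\to\mathbb D$, given by traces along oriented cycles, is a projective morphism to a vector space.
\end{thm}

\begin{thm}[Gieseker--Li \cite{GL}, O'Grady \cite{OG}]\label{generic}
For every line bundle $M$ on a smooth polarized projective surface there is a slope stable rank two vector bundle $V$ with $H^0(\End_0V\otimes M)=0$.
\end{thm}

\end{document}
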